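\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title{Egyptian fractions in arithmetic progressions:\\ the exponent one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for large odd $k$ there are at least $\exp\bigl(2^{k/2-O(\sqrt k)}\bigr)$ ways to write $1$ as a sum of $k$ distinct unit fractions with odd denominators. The double logarithm of this number therefore has order $k$; the previous lower bound had order $k/\log k$. The result is also new for unrestricted denominators, where the best bound was $\exp\bigl(2^{k/16-o(k)}\bigr)$. We further show that every $a/b\in(0,1)$ is a sum of at most $(2+o(1))\log_2\log b$ distinct unit fractions, with denominators in any fixed reduced residue class whose modulus is coprime to $b$. A heuristic count suggests that the constants $1/2$ and $2$ are best possible.
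\end{abstract}

\section{Introduction}

Let $F(k)$ be the number of solutions of
\begin{equation}\label{eq:one}
1=\frac1{x_1}+\dots+\frac1{x_k},\qquad 0<x_1<\dots<x_k,
\end{equation}
in integers, and let $S(k)$ be the number of solutions with all $x_i$ odd. Let $v(k)$ be the least integer $n\ge2$ that occurs in no solution of \eqref{eq:one}. Let $N(b)$ be the least $k$ such that every $a/b$ with $1\le a<b$ is a sum of at most $k$ distinct unit fractions. The problems of estimating $F$, $v$ and $N$ go back to Erd\H{o}s \cite{Er} and to Erd\H{o}s and Graham \cite{EG}. We write $\log_2$ for the logarithm to base $2$.

\subsection*{Previous results}

It is classical that
\begin{equation}\label{eq:classical}
\log F(k)\ll 2^k,\qquad v(k)\le kF(k)+2,\qquad N(b)\ge\log_2\log b-O(1);
\end{equation}
see \cite{BD,Er}. The best constant in the first bound is due to Elsholtz and Planitzer \cite{EP}. In the other direction, Konyagin \cite{Ko} proved $\log\log F(k)\gg k/\log k$, van Doorn and Tang \cite{DT} proved $\log v(k)\gg k^2$, and Vose \cite{Vo} proved $N(b)\ll\sqrt{\log b}$.

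In October 2026 a paper released by OpenAI \cite{AI} showed that $N(b)\ll\log\log b$, and that $\log\log F(k)$ and $\log\log v(k)$ have order $k$. Bloom and van Doorn \cite{BD} simplified the proofs. In their discussion of explicit constants they obtain
\[
N(b)\le(16+o(1))\log_2\log b,\qquad F(k),\,v(k)\ge\exp\bigl(2^{k/16-o(k)}\bigr),
\]
and they raise the question of the correct constants.

These proofs do not control the residue classes of the denominators. In particular, they remove repeated denominators by substitutions that do not preserve parity. For odd denominators the best bound has remained that of Elsholtz \cite{El},
\[
\log\log S(k)\gg k/\log k\qquad(k\text{ odd}),
\]
which improved on Chen, Elsholtz and Jiang \cite{CEJ}. Elsholtz proved the same bound for denominators $\equiv\pm1\pmod P$, with $P$ squarefree.

\subsection*{New results}

\begin{theorem}\label{thm:main}
Let $q,A$ be positive integers and let $\kappa$ be coprime to $q$. There is a constant $C=C(q,A)$ such that the following holds for all $k\ge C$, with
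\[
B_k=\exp\bigl(2^{k/2-C\sqrt k}\bigr).
\]
Let $\cE$ be a set of at most $A$ integers, and let $a,b$ be positive integers with
\[
a/b\le A,\qquad b\le B_k,\qquad \gcd(b,q)=1,\qquad kb\equiv\kappa a\pmod q .
\]
Then there are at least $B_k$ solutions of
\[
\frac ab=\frac1{x_1}+\dots+\frac1{x_k},\qquad 0<x_1<\dots<x_k,\qquad x_i\equiv\kappa\pmod q,\qquad x_i\notin\cE .
\]
\end{theorem}

If $a/b$ is in lowest terms, the conditions $\gcd(b,q)=1$ and $kb\equiv\kappa a\pmod q$ are necessary for a solution to exist.

\begin{corollary}\label{cor:count}
For all large $k$ we have $F(k)\ge\exp\bigl(2^{k/2-O(\sqrt k)}\bigr)$. For all large odd $k$,
\[
\frac k2-O(\sqrt k)\le\log_2\log S(k)\le k+O(1).
\]
More generally, let $P\ge2$ and let $k$ be large in terms of $P$, with $k$ odd if $P$ is even. Then \eqref{eq:one} has at least $\exp\bigl(2^{k/2-O_P(\sqrt k)}\bigr)$ solutions with all $x_i\equiv\pm1\pmod P$.
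\end{corollary}

\begin{corollary}\label{cor:length}
For $b\ge3$,
\[
N(b)\le2\log_2\log b+O\bigl(\sqrt{\log\log b}\bigr).
\]
If $\gcd(b\kappa,q)=1$, the same bound holds when all denominators are required to be $\equiv\kappa\pmod q$, with an implied constant depending on $q$.
\end{corollary}

\begin{corollary}\label{cor:v}
For all large $k$ we have $v(k)\ge\exp\bigl(2^{k/2-O(\sqrt k)}\bigr)$. If $k$ is odd, every odd $n\ge3$ up to a bound of this form occurs in a solution of \eqref{eq:one} with odd denominators.
\end{corollary}

A factor $2$ remains between these results and \eqref{eq:classical}, and we do not close this gap. Section~\ref{sec:heur} gives a heuristic reason to expect that the constants in the corollaries are the true ones.

\subsection*{The method}

Let $M$ be a product of $r=2^\ell$ small primes. It has $2^r$ divisors and about $\ell r$ binary digits. As in \cite{CEJ,El,Ko}, one representation with a denominator divisible by $M$ yields about $2^r$ representations. We construct one with $2\ell+O(\sqrt\ell)$ terms.

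After about $\ell$ greedy steps, the remainder is small enough for a multiple of $M$ to be used as a denominator. This leaves a fraction whose numerator has about $\ell r$ bits, and we cut that numerator into digits. The choice of a divisor of $M$ carries $r$ bits. So we can finish in about $\ell$ further terms only if almost none of this information is wasted.

We use three ideas from \cite{AI}, as presented and developed in \cite{BD}: the greedy start; writing a multiple of a prime as a sum of divisors, with the help of a collision count averaged over primes; and digit expansions whose weights divide the greedy denominator. The main new ingredients are the following.
\begin{itemize}
\item Almost every digit with $(m-1)r$ bits can be handled by $m+O(1)$ unit fractions (Proposition~\ref{prop:digit}). This is asymptotically the full rate of $r$ bits per term.
\item We plant a linear relation among the weights. It lets us shift all digits at once away from the exceptional ones. Splitting each digit into a sum of good digits would instead lose a constant factor.
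\item All but $O(\sqrt\ell)$ of the terms are distinct because of their sizes. The rest can then be repaired cheaply within the residue class.
\end{itemize}
The only external result used to prove Theorem~\ref{thm:main} is the prime number theorem for the fixed progression $1\bmod q$.

\section{Preliminaries}

Fix $q$ and $A$. Implied constants depend only on them. Call a positive integer \emph{admissible} if it is $\equiv1\pmod q$. Products of admissible integers are admissible, and so are quotients when they are integers. A \emph{term} is the reciprocal of an admissible integer. Sums may contain repetitions unless we say otherwise.

\begin{lemma}[Splitting]\label{lem:split}
Let $x$ be admissible with at least $\nu>q$ admissible divisors, and let $\cF$ be a finite set. There are at least $\nu-q-(q+1)|\cF|$ different sets of $q+1$ admissible integers that are disjoint from $\cF$, contain a multiple of $x$, and have reciprocal sum $1/x$.
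\end{lemma}

\begin{proof}
Fix distinct admissible divisors $d_1=1,d_2,\dots,d_q$ of $x$. For any other admissible divisor $d_0$, the sum $\sigma=d_0+\dots+d_q$ is admissible, and
\[
\frac1x=\sum_{i=0}^q\frac1{x\sigma/d_i}.
\]
The $q+1$ denominators are distinct and admissible. Each is a strictly monotone function of $d_0$, so each element of $\cF$ excludes at most $q+1$ values of $d_0$. The largest denominator is $x\sigma$, and it determines $d_0$.
\end{proof}

The next lemma is the two-point sampling bound of Chor and Goldreich \cite{CG}.

\begin{lemma}[Sampling]\label{lem:sample}
Let $p$ be prime and let $\mathcal A,\mathcal B\subseteq\mathbb F_p$ be nonempty. The proportion of pairs $(g,h)\in\mathbb F_p^2$ for which $h+g\mathcal B$ is disjoint from $\mathcal A$ is at most $p/(|\mathcal A||\mathcal B|)$.
\end{lemma}

\begin{proof}
For uniformly random $(g,h)$, the variables $h+ge$ with $e\in\mathcal B$ are uniform and pairwise independent. The number of them lying in $\mathcal A$ has mean $\mu=|\mathcal A||\mathcal B|/p$ and variance at most $\mu$. By Chebyshev's inequality it vanishes with probability at most $1/\mu$.
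\end{proof}

\paragraph{Parameters.}
Let $\ell$ be an integer that is sufficiently large in terms of $q$ and $A$. Let $m$ be the least multiple of $q$ with $m\ge\sqrt\ell$, and put
\[
r=2^\ell,\qquad T=2^r,\qquad X=T^{m-1},\qquad H=r^6 .
\]
Let $M$ be the product of the first $r$ admissible primes. It has exactly $T$ divisors, all admissible. Its prime factors are $O(r\log r)$, hence at most $2^{\ell+m}$. Therefore
\begin{equation}\label{eq:M}
M\le T^{\ell+m}.
\end{equation}

\begin{lemma}\label{lem:L}
There is an admissible $L\le T$, with at least $\ell^2$ admissible divisors, such that every integer $e\in[0,qH]$ is a sum of at most $13q$ admissible divisors of $L$.
\end{lemma}

\begin{proof}
Take an admissible $Y\in[\sqrt r,\sqrt r+q)$, and let $L$ be $Y^{13}$ times the product of all admissible $d\le Y$. Then $\log_2L\le(Y+13)\log_2Y\le r$, and $L$ has at least $Y/q\ge\ell^2$ admissible divisors. Since $qH<Y^{13}$, the number $e$ has at most $13$ digits in base $Y$. Each nonzero digit is an admissible integer below $Y$ plus at most $q-1$ ones.
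\end{proof}

We fix such an $L$.

\section{Almost every digit has a short expansion}

\begin{proposition}\label{prop:digit}
Let $G_1,\dots,G_m$ be admissible integers with
\begin{equation}\label{eq:G}
G_1\ge T^{3\ell},\qquad G_{j+1}\ge T^{3\ell}G_j\quad(1\le j<m),\qquad G_m\le T^r .
\end{equation}
There are an admissible $K_0\le T^{4m}$, a positive integer $V$ and a real $\theta>0$ with the following property. Put $K=K_0MG_1\cdots G_m$. For all but at most $X/r$ integers $v\in[V,V+X]$, the fraction $v/K$ is a sum of at most $m+40q$ terms, and for each $1\le j\le m$ one of these terms lies in $(\theta G_j,16\theta G_j)$.
\end{proposition}

\begin{proof}
\emph{A large set of sums.} The $T$ divisors of $M$ lie in at most $1+\log_2M\le r^2$ dyadic intervals. So for some $Z\in[1,M]$, the set $\cT$ of divisors of $M$ in $[Z,2Z)$ has at least $T/r^2$ elements. Let
\[
\cS=\{G_1t_1+\dots+G_mt_m:\ t_1,\dots,t_m\in\cT\}.
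\]
Since $G_{j+1}>2MG_j$, different tuples give different sums. As $r^{2m}\le T$, it follows that
\[
|\cS|\ge T^mr^{-2m}\ge X .
\]
Also $\cS\subseteq[ZG_m,3ZG_m]$ and $3ZG_m\le T^{2r}=2^{2r^2}$. Hence a nonzero difference of two elements of $\cS$ has at most $r^3$ prime factors.

\emph{The sums occupy many classes modulo many primes.} Let $\cP$ be the set of admissible primes in $(X/2,X]$. We have $|\cP|\gg X/\log X$, and so $|\cP|\ge X/r^2$. For $u\in\cP$, let $I_u$ count the pairs $(\sigma,\sigma')\in\cS^2$ with $\sigma\equiv\sigma'\pmod u$. Then
\[
\frac1{|\cP|}\sum_{u\in\cP}I_u\le|\cS|+\frac{r^3|\cS|^2}{|\cP|}\le\frac{2r^5|\cS|^2}{X}.
\]
At least half of the primes $u\in\cP$ therefore have $I_u\le4r^5|\cS|^2/X$. For these, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:classes}
|\cS\bmod u|\ge\frac{X}{4r^5}.
\end{equation}

\emph{Reaching the class zero.} Choose $g$ and $h$ independently and uniformly from the first $X$ admissible integers, so that $g,h\le qX$. Let $u\in\cP$ satisfy \eqref{eq:classes}. Each of $g,h$ lies in any given class modulo $u$ with probability at most $2/X\le2/u$. Apply Lemma~\ref{lem:sample} modulo $u$ with $\mathcal A=-\cS$ and $\mathcal B=\{0,q,\dots,(H-1)q\}$. The probability that $u$ divides no element of $\cS+h+g\mathcal B$ is at most
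\[
4\cdot\frac{u}{H\,X/(4r^5)}\le\frac{16}r\le\frac12 .
\]
So we can fix $g$, $h$ and a set $\cG\subseteq\cP$ with $|\cG|\ge|\cP|/4\ge X/(4r^2)$ such that every $u\in\cG$ satisfies an equation in integers
\begin{equation}\label{eq:uz}
uz=G_1t_1+\dots+G_mt_m+h+ge_1,\qquad t_j\in\cT,\quad 0\le e_1\le qH,\quad q\mid e_1 .
\end{equation}
The right side is $\equiv m+1\equiv1\pmod q$, so $z$ is admissible. Since $h+ge_1\le G_m$, we also have
\begin{equation}\label{eq:uzsize}
ZG_m\le uz\le4ZG_m .
\end{equation}

\emph{From many primes to almost all integers.} Let $p$ be an admissible prime in $(X,2X]$. Apply Lemma~\ref{lem:sample} modulo $p$ with $\mathcal A=\cG$ and $\mathcal B=\{0,-1,\dots,-(H-1)\}$. The proportion of pairs $(f,v)\in\mathbb F_p^2$ with
\[
v\notin\cG+f\cdot\{0,1,\dots,H-1\}
\]
is at most $p/(|\cG|H)\le8/r^4$. Fix a class $f$ for which at most $8p/r^4\le X/r$ classes $v$ are exceptional in this sense. Represent it by an admissible integer $f\le qp$.

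Put $V=qpH$. The integers in $[V,V+X]$ are distinct modulo $p$. All but at most $X/r$ of them can therefore be written as
\begin{equation}\label{eq:v}
v=u+fe_2+pe_3,\qquad u\in\cG,\quad 0\le e_2<H,\quad e_3\in\mathbb Z .
\end{equation}
Here $0<u+fe_2\le X+qp(H-1)\le V\le v<V+p$, so $0\le e_3\le qH$.

\emph{The expansion.} Put $K_0=fghpL$. This is admissible, and $K_0\le4q^3X^4T\le T^{4m}$. By \eqref{eq:uz} and \eqref{eq:v},
\[
\frac vK=\sum_{j=1}^m\frac{G_jt_j}{Kz}+\frac h{Kz}+\frac{ge_1}{Kz}+\frac{fe_2}K+\frac{pe_3}K .
\]
The first $m+1$ summands are terms. Since $gL$, $fL$ and $pL$ divide $K$, Lemma~\ref{lem:L} writes each of the last three summands as a sum of at most $13q$ terms. The total is at most $m+40q$.

Finally, put $\theta=X/(8KG_m)$. From $X/2<u\le X$, $Z\le t_j<2Z$ and \eqref{eq:uzsize} we get
\[
\frac{G_jt_j}{Kz}=\frac{G_j}K\cdot\frac{ut_j}{uz}\in(\theta G_j,16\theta G_j).\qedhere
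\]
\end{proof}

\section{A short representation containing a multiple of $M$}

\begin{proposition}\label{prop:short}
Let $a,b$ be positive integers with $a/b\le A$, $b\le T$ and $\gcd(b,q)=1$, and let $|\cE|\le A$. Then $a/b$ is a sum of at most $2\ell+O(\sqrt\ell)$ distinct terms with denominators outside $\cE$, one of which is divisible by $M$.
\end{proposition}

\begin{proof}
Call an integer \emph{allowed} if it is admissible and not in $\cE$. Put $c=q(A+1)$. Every interval $(w,w+c]$ with $w\ge0$ contains an allowed integer.

\medskip\noindent\textbf{Step 1: greedy terms.}
Run through the allowed integers greater than $2c$ in increasing order, subtracting their reciprocals from $a/b$. Stop when the next subtraction would leave a remainder $\le0$. The $i$th of these integers is at most $(i+2)c$, and the harmonic series diverges. So we use $O(1)$ terms, with denominators $O(1)$.

The remainder is positive. Its reciprocal exceeds $2c$ and every denominator used so far. Since $\gcd(b,q)=1$, we can write it as $a_0/b_0$ with $b_0$ admissible and $a_0<b_0=O(T)$. We do not reduce fractions to lowest terms.

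For $i\ge0$ put $w_i=b_i/a_i$, let $x_{i+1}$ be the least allowed integer greater than $w_i$, and set
\[
a_{i+1}=a_ix_{i+1}-b_i,\qquad b_{i+1}=b_ix_{i+1}.
\]
Then $a_i/b_i=1/x_{i+1}+a_{i+1}/b_{i+1}$, every $b_i$ is admissible, and $a_{i+1}\equiv a_i-1\pmod q$. Since $0<x_{i+1}-w_i\le c$, we have
\begin{equation}\label{eq:greedy}
1\le a_{i+1}\le ca_i,\qquad w_{i+1}=\frac{w_ix_{i+1}}{x_{i+1}-w_i}\ge\frac{w_i}c\,x_{i+1}.
\end{equation}
In particular $w_{i+1}/c\ge(w_i/c)^2$. As $w_0>2c$, it follows that
\begin{equation}\label{eq:growth}
b_i\ge w_i\ge c\,2^{2^i},\qquad w_i<x_{i+1}<w_{i+1},\qquad x_{i+1}\le2b_i .
\end{equation}
Also $a_i\le c^ia_0\le T^2$ for $i\le2\ell$.

Each $b_i$ has the following property:
\begin{equation}\label{eq:dense}
\text{for every real $\xi\in[1,b_i]$, some admissible divisor of $b_i$ lies in $(\xi/T^2,\xi]$.}
\end{equation}
For $i=0$ take the divisor $1$. To pass from $i$ to $i+1$, use \eqref{eq:dense} for $b_i$ if $\xi\le b_i$, and use the divisor $b_i$ if $b_i<\xi<x_{i+1}$. If $\xi\ge x_{i+1}$, apply \eqref{eq:dense} for $b_i$ to $\xi/x_{i+1}$ and multiply the divisor by $x_{i+1}$.

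Let $s$ be the least index with $b_s\ge T^{4\ell}$. By \eqref{eq:growth}, $1\le s\le\ell+O(\log\ell)$. Put
\[
G_j=x_{s+j}\qquad(1\le j\le m).
\]
We check \eqref{eq:G}. For $i\ge s$ we have $w_i/c\ge T^{4\ell-2}/c\ge T^{3\ell}$. Together with \eqref{eq:greedy} and \eqref{eq:growth}, this gives the first two conditions. Next, $2b_{i+1}\le(2b_i)^2$ for all $i$. Hence $2b_s\le T^{9\ell}$ and
\[
G_m\le b_{s+m}\le T^{9\ell2^m}\le T^r .
\]
Let $K_0,K,V,\theta$ be given by Proposition~\ref{prop:digit}.

Stop the greedy process at the index $s'\in[s+m,s+m+q)$ for which $a_{s'}$ is admissible. Write $\alpha=a_{s'}$ and $n=b_{s'}$. We have used at most $\ell+O(\sqrt\ell)$ terms. Their denominators are allowed, distinct, and smaller than $n/\alpha$. The remainder is $\alpha/n$, where
\[
\alpha\le T^2,\qquad b_sG_1\cdots G_m\mid n .
\]

\medskip\noindent\textbf{Step 2: weights with a linear relation.}
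Let $J$ be the least multiple of $q$ with $(m-4)(J-1)\ge\ell+6m$. Since $m=\sqrt\ell+O(1)$, we have $J=\ell/m+O(1)$ and $(m-4)(J-1)\le2\ell$. For $1\le i\le J$, use \eqref{eq:dense} to choose an admissible divisor $Q_i$ of $b_s$ with
\[
T^{(m-4)(i-1)-2}<Q_i\le T^{(m-4)(i-1)}.
\]
Then
\begin{equation}\label{eq:Q}
Q_1=1,\qquad 16\le\frac{Q_{i+1}}{Q_i}\le\frac X2\quad(1\le i<J),\qquad T^{\ell+6m-2}<Q_J\le T^{2\ell}.
\end{equation}
Let $R$ be the least admissible multiple of $L$ with $\alpha R>Q_1+\dots+Q_J$. Put $W=\alpha R$, and define $Q_0$ by
\begin{equation}\label{eq:relation}
W=Q_0+Q_1+\dots+Q_J .
\end{equation}
Then $1\le Q_0\le q\alpha L\le T^4$, and $Q_0$ is admissible because $q\mid J$. We have
\[
\frac\alpha n=\sum_{i=1}^J\frac1{(n/Q_i)R}+\frac{Q_0}{nR}.
\]
This uses $J$ terms with denominators divisible by $L$, and leaves $Q_0/(nR)$.

\medskip\noindent\textbf{Step 3: inserting $M$.}
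Put
\[
M'=\alpha Q_0LK_0M,\qquad U_0=(2V+X/2)W .
\]
The number $M'$ is admissible, and $M'\le T^{\ell+5m+7}$ by \eqref{eq:M}. Let $y$ be the least admissible multiple of $M'$ for which $U=Q_0y-nR$ is at least $U_0$. By minimality and \eqref{eq:Q},
\begin{equation}\label{eq:U}
0\le U-U_0\le qQ_0M'\le T^{\ell+5m+12}<Q_J .
\end{equation}
With $D=nRy$ we have
\[
\frac{Q_0}{nR}=\frac1y+\frac UD .
\]
Moreover,
\begin{equation}\label{eq:div}
QKL\mid D\qquad\text{for each of }Q=Q_0,Q_1,\dots,Q_J,W .
\end{equation}
This holds because $Q_iG_1\cdots G_m\mid n$ for $1\le i\le J$, while $\alpha Q_0LK_0M\mid y$ and $W=\alpha R$.

\medskip\noindent\textbf{Step 4: shifting all digits at once.}
By \eqref{eq:Q} and \eqref{eq:U}, successive division by $Q_{J-1},\dots,Q_1$ gives
\[
U-U_0=\sum_{i=0}^J\delta_iQ_i
\]
with integers $0\le\delta_i\le X/2$ and $\delta_0=\delta_J=0$. By \eqref{eq:relation}, for every integer $\lambda\in[0,X/2]$,
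\begin{equation}\label{eq:shift}
U=\sum_{i=0}^J\Bigl(V+\frac X2+\delta_i-\lambda\Bigr)Q_i+(V+\lambda)W .
\end{equation}
Each of the $J+2$ coefficients lies in $[V,V+X]$ and is an injective function of $\lambda$. So at most $(J+2)X/r<X/2$ values of $\lambda$ make some coefficient exceptional in Proposition~\ref{prop:digit}. Fix a value of $\lambda$ for which none is exceptional.

For each summand $vQ$ of \eqref{eq:shift}, write
\[
\frac{vQ}D=\frac vK\cdot\frac1{D/(QK)}
\]
and expand $v/K$ by Proposition~\ref{prop:digit}. By \eqref{eq:div}, $D/(QK)$ is an admissible multiple of $L$. This expresses $U/D$ as a sum of at most
\[
(J+2)(m+40q)=Jm+O(\sqrt\ell)=\ell+O(\sqrt\ell)
\]
terms, all with denominators divisible by $L$. Altogether we have now written $a/b$ as a sum of at most $2\ell+O(\sqrt\ell)$ terms, one of which is $1/y$.

\medskip\noindent\textbf{Step 5: removing repetitions.}
Put $\theta'=\theta K/D$. For each $1\le i\le J$ and $1\le j\le m$, Step 4 produced a term in the interval
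\[
(\theta'Q_iG_j,\ 16\theta'Q_iG_j).
\]
Select one such term for each $(i,j)$. These $Jm$ intervals are disjoint, because $Q_{i+1}\ge16Q_i$ and $G_{j+1}\ge T^{3\ell}G_j\ge16Q_JG_j$. So the selected terms are distinct. They are at most $\alpha/n$, so they also differ from the terms of Step 1.

Keep the terms of Step 1, and keep those selected terms whose denominators are not in $\cE$. There are $O(\sqrt\ell)$ other terms, counted with multiplicity, and they include the term $1/y$ from Step 3. Each has a denominator divisible by $L$, which therefore has at least $\ell^2$ admissible divisors.

Replace these other terms one at a time using Lemma~\ref{lem:split}. Each time, let $\cF$ consist of $\cE$ and all denominators currently present. The replacement is possible because $|\cF|=O(\ell)$ throughout. It adds $q$ to the length, so the length remains at most $2\ell+O(\sqrt\ell)$. At the end all denominators are distinct and allowed. The replacement of $1/y$ supplies a denominator divisible by $y$, and hence by $M$.
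\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat $\kappa=1$. In general we may assume $1\le\kappa\le q$, apply that case to $\kappa a/b$ with $qA$ in place of $A$ and with the excluded set $\{x:\kappa x\in\cE\}$, and then multiply every denominator by $\kappa$.

Let $C_1\ge1$ be such that the length in Proposition~\ref{prop:short} is at most $2\ell+C_1\sqrt\ell$. For large $k$ take
\[
\ell=\lfloor k/2-C_1\sqrt k\rfloor .
\]
If $C$ is large enough and $k\ge C$, then $B_k\le T/2$. So $b\le T$, and Proposition~\ref{prop:short} gives a representation of $a/b$ of some length $k_0\le k-C_1\sqrt k\le k-q$. Clearing denominators shows that $k_0b\equiv a\pmod q$. Hence $k_0\equiv k\pmod q$.

Apply Lemma~\ref{lem:split} successively $(k-k_0)/q\ge1$ times, always to a denominator divisible by $M$. Each time take $\nu=T$, and let $\cF$ consist of $\cE$ and the denominators present. Every application adds $q$ terms and leaves a denominator divisible by $M$. The last application can be made in at least $T-O(k)\ge T/2\ge B_k$ ways. These give different representations with exactly $k$ distinct admissible denominators outside $\cE$.
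\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
For $F$ and $S$, take $a=b=\kappa=1$, with $q=1$ and $q=2$ respectively. The upper bound follows from $S(k)\le F(k)$ and \eqref{eq:classical}.

For the last statement, choose $j\in[0,P)$ with $2j\equiv k-1\pmod P$. Let $\cE=\{iP-1:2\le i\le j+1\}$, and put $a/b=1-\sum_{x\in\cE}1/x$ with $b=\prod_{x\in\cE}x$. Then $0<a/b\le1$, $b=O_P(1)$, $\gcd(b,P)=1$ and
\[
a\equiv(1+j)b\equiv(k-j)b\pmod P.
\]
Apply Theorem~\ref{thm:main} with $q=A=P$, $\kappa=1$ and $k-j$ terms, and adjoin $\cE$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:length}]
Apply Theorem~\ref{thm:main} with the least $k\ge C$ for which $B_k\ge b$ and $kb\equiv\kappa a\pmod q$. This $k$ is at most $2\log_2\log b+O_q(\sqrt{\log\log b})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:v}]
For $2\le n\le B_{k-1}$, apply Theorem~\ref{thm:main} to $(n-1)/n$ with $q=1$, $\cE=\{n\}$ and $k-1$ terms, and adjoin $1/n$. If $n$ and $k$ are odd, the same argument works with $q=2$.
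\end{proof}

\section{Why one half should be the true exponent}\label{sec:heur}

This section is heuristic, and nothing above depends on it.

In a solution of \eqref{eq:one} we have $x_i\le kx_1\cdots x_{i-1}$, and therefore $x_1\cdots x_i\le k^{2^i}$. Take $i=\lfloor k/2\rfloor$ and $j=k-i$. The first $i$ denominators can be chosen in at most $\exp(2^{k/2}k^{O(1)})$ ways, and they leave a remainder $a/b$ with $b\le k^{2^i}$.

Write the least common multiple of $b$ and the last $j$ denominators as $bn$, so that $n\le k^{2^k}$. The equation then says that $j$ divisors of $bn$ add up to $an$. Suppose that a tuple of divisors has this sum with probability about $1/n$ at most. With $\tau$ the divisor function, the expected number of completions would then be at most about
\[
\tau(b)^j\sum_{n\le k^{2^k}}\frac{\tau(n)^j}n\le b^j\bigl(1+2^k\log k\bigr)^{2^j}\le\exp\bigl(2^{k/2}k^{O(1)}\bigr).
\]
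The model ignores possible special algebraic families of solutions. Subject to that caveat, it leads us to conjecture that
\[
\log_2\log F(k)\sim\frac k2 .
\]
By our corollaries, this would give the same asymptotic for $v(k)$, and for $S(k)$ with $k$ odd. It would also make the constant $2$ in Corollary~\ref{cor:length} optimal, since a smaller constant would yield a larger exponent for $F(k)$ by the argument in \cite{BD}.

Any upper bound with exponent below $1$ appears difficult. Let $n_1=1$ and $n_{i+1}=n_i(n_i+1)$, so that $\log n_k\asymp2^k$ and
\[
1=\sum_{i<k}\frac1{n_i+1}+\frac1{n_k}.
\]
Lemma~\ref{lem:split} with $q=1$ gives $F(k+1)\ge\tau(n_k)-2k$. A bound $\log F(k)\ll2^{(1-\delta)k}$ would therefore show that $n_k$ has $O((\log n_k)^{1-\delta})$ distinct prime factors. We know of no such estimate.

\end{document}
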